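\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Berkson errors in monotone regression---Identification without instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a monotone regression on a covariate with Berkson error is nonparametrically identified from the outcome and the recorded covariate alone, when the latter has full support. Both error distributions are unknown. No instrument, smoothness or moment condition is needed, and the characteristic functions of the errors may have zeros, as long as they do not vanish on an interval. The only exceptional regression functions are sums of a linear and a periodic function, and for these we determine exactly what the data reveal. We also give the sharp condition for identification with a monotone instrument, two results for vector covariates and a consistent estimator. Counterexamples delimit the assumptions. In particular, ``monotone'' cannot be replaced by ``one-to-one,'' even with an instrument.
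\end{abstract}

\section{Introduction}

A covariate $X^*$ is subject to Berkson error when it scatters around a recorded value $X$, so that $X^*=X+\Delta X^*$ with $\Delta X^*$ independent of $X$ [Berkson (1950), Carroll et al.\ (2006)]. A dose that is prescribed but unevenly absorbed is modeled in this way, and so is a price recorded only as a regional average. Regressing an outcome on $X$ then yields a blurred version of the response curve, and the blur is usually as unknown as the curve.

Nonparametric treatments of this problem have relied on outside information. The error distribution is taken as known [Delaigle, Hall and Qiu (2006), Proksch, Bissantz and Holzmann (2020)] or is estimated from other data [Blundell, Horowitz and Parey (2022)]. Wang (2004) needs no such information, but works with parametric models. The closest result to ours is Theorem 3.1 of Schennach (2013), which leaves all distributions unknown. It requires an instrument, that is, a second outcome of $X^*$ with its own independent disturbance. It also requires one-to-one regression functions for both outcomes, bounded densities, and two characteristic functions without zeros.

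We prove that, for a monotone response, the instrument can be discarded. The distribution of the outcome given $X$ always determines the regression function up to translation. It also determines both error distributions, unless the regression function is linear plus periodic. The function may have jumps and flat stretches, and the errors may be discrete or heavy-tailed. As a consequence, when a monotone instrument is available, the regression function of interest may be any measurable function, apart from one periodic configuration.

The obstacle is that two candidate models are related through ratios of unknown characteristic functions, which can grow or decay arbitrarily fast. Formal manipulation of the corresponding operators can give false conclusions, as Theorem \ref{thwild} shows. We use order instead. Monotonicity allows the covariate and the outcome to exchange roles. Passing back and forth between the two roles produces a semigroup of monotone maps, with which the measurement error of one model can be squeezed to a point. Periodicity is the only thing that can stop the squeezing.

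\section{Model and framework}

The model is
\begin{equation}\label{model}
Y=g(X^*)+\Delta Y,\qquad X^*=X+\Delta X^*,
\end{equation}
where $X\in\R^{n_x}$ and $Y\in\R^{n_y}$ are observed and $g$ is a Borel function. Only where we say so do we also observe an instrument
\begin{equation}\label{instr}
Z=h(X^*)+\Delta Z\in\R^{n_z}.
\end{equation}
The notation and the first two assumptions are those of Schennach (2013).

\begin{assumption}\label{aind}
$X$, $\Delta X^*$, $\Delta Y$ and, if present, $\Delta Z$ are independent.
\end{assumption}

\begin{assumption}\label{acen}
The law of each error belongs to a prescribed family that contains no two distinct translates of one law, such as the family of laws with mean zero.
\end{assumption}

\begin{assumption}\label{asup}
$X$ has a density that is positive on $\R^{n_x}$.
\end{assumption}

A \emph{structure} consists of the regression functions and the laws of the errors. Two structures are \emph{equivalent} if they give the observed variables the same law. A structure is \emph{identified} in a class if no other member of the class is equivalent to it. We do not distinguish functions that agree almost everywhere, and we take monotone functions to be right-continuous. We write $\phi_A$ for the characteristic function of $A$. In an equality in law, denoted $\eqd$, distinct variables on the same side are independent.

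Full support is implicit in Schennach (2013), whose proof integrates $f_{\Delta X^*}(x^*-x)$ over the support of $X$ to obtain one. Some condition of this kind is needed even with an instrument.

\begin{example}[Bounded support]
Let $X$ and a mean-zero variable $A$ take values in $[-1/2,1/2]$, and let $B$ equal $-1$ or $2$ with probabilities $2/3$ and $1/3$, all independent. For $L\ge1$ put $\Delta X^*=A+LB$. There is an increasing homeomorphism $\kappa_L$ with $\kappa_L(s+Lb)=s+b$ for $|s|\le1$ and $b\in\{-1,2\}$. Since $\kappa_L(X^*)=X+A+B$, the regression functions $g\circ\kappa_L$ and $h\circ\kappa_L$ generate the same data for every $L$.
\end{example}

Support can, however, be traded for smoothness. Let $n_x=1$, and consider structures in which the density of $\Delta X^*$ extends holomorphically to a strip around $\R$, with bounded $L^1$ norms on horizontal lines. Normal, logistic and Student densities have this property. Conditional expectations of bounded functions of the outcomes are then real analytic in $x$, so conditional laws that agree on an interval agree everywhere. For such structures our identification results hold as soon as $X$ has a positive density on one interval.

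\section{Identification}

We begin with a scalar covariate and no instrument.

\begin{assumption}\label{amon}
$n_x=n_y=1$, and $g$ is nondecreasing or nonincreasing.
\end{assumption}

\begin{assumption}\label{acf}
Neither $\phi_{\Delta X^*}$ nor $\phi_{\Delta Y}$ vanishes on a nonempty open interval.
\end{assumption}

Assumption \ref{acf} holds for all bounded errors, including uniform ones, and for all infinitely divisible errors. Zeros have been allowed in other measurement error models, for instance by Evdokimov and White (2012).

\begin{definition}
For monotone $g$, let $\T_g$ be the set of $\tau$ for which $g(\cdot+\tau)-g$ is constant. This is a subgroup of $\R$, and taking limits at continuity points shows that it is closed. If $\T_g\ne\{0\}$, then $g(s)=\lambda_gs+p(s)$, where every element of $\T_g$ is a period of $p$, and we call $g$ \emph{linear plus periodic}. If $\T_g=\{0\}$, we put $\lambda_g=0$.
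\end{definition}

Thus $\T_g=\R$ for affine functions and $\T_g=\Z$ for $g(s)=\lfloor s\rfloor$. For threshold and logistic responses, and for every monotone convex or concave response that is not affine, $\T_g=\{0\}$. Our main result describes equivalence completely.

\begin{theorem}\label{thmain}
Let Assumptions \ref{aind} and \ref{asup} hold. Let the structures $(g_j,\Delta X_j^*,\Delta Y_j)$, $j=1,2$, satisfy Assumption \ref{amon}, and let the first satisfy Assumption \ref{acf}. Put $\T=\T_{g_1}$ and $\lambda=\lambda_{g_1}$. The structures are equivalent if and only if there are constants $a,b$ such that
\begin{equation}\label{eqg}
g_2(s)=g_1(s+a)+b\qquad\text{for all }s
\end{equation}
and
\begin{equation}\label{eqerr}
\bigl(\lambda(\Delta X_2^*+a)+\Delta Y_2+b,\ (\Delta X_2^*+a)\bmod\T\bigr)
\eqd\bigl(\lambda\Delta X_1^*+\Delta Y_1,\ \Delta X_1^*\bmod\T\bigr).
\end{equation}
In particular, under Assumption \ref{acen}, if $g_1$ is not linear plus periodic, then the law of $(X,Y)$ identifies $g_1$ and both error distributions among all monotone structures.
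\end{theorem}

Every linear plus periodic function is a true exception. Take $0\neq\tau\in\T_g$, and let $N$ equal $0,\tau,-\tau$ with probabilities $2/3,1/6,1/6$, so that $\phi_N>0$. Then the pairs of errors
\begin{equation}\label{move}
(\Delta X^*+N,\ \Delta Y)\quad\text{and}\quad(\Delta X^*,\ \Delta Y+\lambda_gN)
\end{equation}
give equivalent structures.

The proof of Theorem \ref{thmain} is in the Appendix. Its main case is that of increasing functions onto $\R$, and the idea is as follows. Call a pair of random variables $(S_1,S_2)$ \emph{matched} if $S_1+\Delta X_2^*\eqd S_2+\Delta X_1^*$. The two measurement errors form a matched pair, and equivalence survives if they are replaced by any other matched pair. Next, the event $g(x+\Delta X^*)+\Delta Y\ge y$ can be written as $g^{-1}(y-\Delta Y)-\Delta X^*\le x$. This is again a Berkson model, with the errors interchanged. Using both models in turn, we find that the first member of a matched pair may be transformed by any translation and by any of the maps
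\[
s\mapsto-g_2^{-1}\bigl(y-g_1(s)\bigr),\qquad y\in\R,
\]
and still has a partner. The same holds for the second member, with the indices exchanged. Unless $g_1$ is linear plus periodic, one of these two families of maps can be composed so as to shrink every interval as much as we like. In the limit, one structure has no measurement error, and a comparison of quantiles finishes the proof.

For classical errors, identification without side information is due to Schennach and Hu (2013) and, under light tails, to Gassiat, Le Corff and Leh\'ericy (2022). Formally, the conditional law in (\ref{model}) is the joint law in a classical model whose covariate is distributed according to Lebesgue measure. Those theorems require a probability distribution and do not apply to it. When $\Delta Y=0$, (\ref{model}) is a transformation model of the kind studied by Horowitz (1996).

We now determine what an instrument adds.

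\begin{theorem}\label{thinst}
Let $n_x=n_z=1$, let Assumptions \ref{aind}--\ref{asup} hold, and consider the class of structures for (\ref{model})--(\ref{instr}) in which $h$ is monotone and $g:\R\to\R^{n_y}$ is any Borel function. Suppose that, in the true structure, $h$ is not constant and $\phi_{\Delta X^*}$ and $\phi_{\Delta Z}$ have no zeros. If no nonzero element of $\T_h$ is a period of $g$, then the structure is identified. If $\T_h=\{0\}$, this remains true when $\Delta Y$ and $\Delta Z$ may depend on each other arbitrarily.
\end{theorem}

The condition on $(g,h)$ is sharp: if $0\ne\tau\in\T_h$ is a period of $g$, then (\ref{move}), applied to the instrument, leaves the law of $(X,Y,Z)$ unchanged. Theorem \ref{thinst} contains the full-support case $n_x=n_z=1$ of Schennach's theorem, because a continuous one-to-one $h$ is monotone and a one-to-one $g$ has no period. It also covers U-shaped and oscillating responses, and errors without densities.

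For vector covariates, the instrument can be discarded in two situations.

\begin{theorem}\label{thvec}
Let $n_x$ and $n_y$ be arbitrary, and consider structures for (\ref{model}) that satisfy Assumptions \ref{aind}--\ref{asup} and in which $\phi_{\Delta X^*}$ has no zeros. Within each of the following two classes, every structure is identified.
\begin{enumerate}
\item[(a)] $g$ is bounded and one-to-one.
\item[(b)] $g$ is continuous, its first coordinate tends to $+\infty$ as $|s|\to\infty$, its lexicographic minimum is attained at only one point, and $\phi_{\Delta Y}$ is nonzero on a dense set.
\end{enumerate}
\end{theorem}

Class (b) allows a scalar outcome with any number of covariates. The proof of (a) adapts the entire-function argument of Gassiat, Le Corff and Leh\'ericy (2022). In both cases, the regression function of any further outcome of $X^*$ is then identified without restriction, by Lemma \ref{lemknown}.

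The remaining results of this section show that the assumptions cannot simply be removed. One would like Theorem \ref{thmain} to hold for all one-to-one functions. It does not, even with a one-to-one instrument.

\begin{theorem}\label{thwild}
Let $n_x=n_y=n_z=1$. There are two equivalent structures for (\ref{model})--(\ref{instr}), satisfying Assumptions \ref{aind}--\ref{asup}, with the following properties. The Borel functions $g_1,h_1,g_2,h_2$ are one-to-one. All six errors have bounded even densities, finite variances and strictly positive characteristic functions. Yet $g_2$ is not of the form $g_1(\cdot+a)+b$.
\end{theorem}

This does not contradict the statement of Schennach's theorem, in which $h$ is continuous. It does bear on the method of proof, which follows Hu and Schennach (2008) and diagonalizes an operator built from the observed densities. Continuity of $h$ is used there only to make images of sets measurable, and every one-to-one Borel map sends Borel sets to Borel sets. So injectivity of the operators and distinctness of the eigenvalues do not by themselves make the diagonalization unique. None of our proofs relies on that argument.

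\begin{example}[Smoothness cannot replace monotonicity]
Let $k\ne0$ be smooth and supported in $(0,1)$. Put $A_1=\{0,1,3\}$, $A_2=\{0,2,3\}$ and $g_j(s)=\sum_{a\in A_j}k(s-a)$, and let $\alpha_j$ be uniform on $A_j$. If $f(0)=0$, then
\[
Ef\bigl(g_1(s-\alpha_2)\bigr)=\frac13\sum_{a\in A_1}\sum_{a'\in A_2}f\bigl(k(s-a-a')\bigr)=Ef\bigl(g_2(s-\alpha_1)\bigr).
\]
Hence $\Delta X_1^*=N-\alpha_2$ and $\Delta X_2^*=N-\alpha_1$, with $N$ normal and a common $\Delta Y$, give equivalent structures. The characteristic functions of these errors have no zeros, since $1+z+z^3$ and $1+z^2+z^3$ have none on the unit circle. But $g_2$ is not a translate of $g_1$.
\end{example}

\begin{example}[Assumption \ref{acf} cannot be dropped]
Let both errors have characteristic function $(1-|t|)_+$. Let $g(s)=s+\frac1{10}\sin\vartheta(s)$, where $\vartheta(s)=3s+2\arctan s$. Then $g'\ge1/2$, and $\T_g=\{0\}$ because $g'$ attains its maximum only at $0$. Since
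\[
e^{\ii\vartheta(s)}=e^{3\ii s}\Bigl(-1+2\int_0^\infty e^{-u}e^{\ii us}\,du\Bigr),
\]
each $e^{\ii k\vartheta}$ with $k\in\Z\setminus\{0\}$ is the Fourier transform of a finite measure on $\{|u|\ge3\}$. So $E[e^{\ii tX^*}e^{\ii k\vartheta(X^*)}\mid X]=0$ for $|t|\le1$. Expanding $e^{\ii t(\sin\vartheta)/10}$ in its absolutely convergent Fourier series gives, for all $t$,
\[
E[e^{\ii tY}\mid X=x]=e^{\ii tx}(1-|t|)_+^2\,Ee^{\ii t(\sin\Theta)/10},
\]
with $\Theta$ uniform on $[0,2\pi]$. The structure is thus equivalent to a linear one.
\end{example}

\begin{example}[New exceptions in dimension three]
Let $g$ rotate $(s_1,s_2)$ through the angle $\arctan s_3$ and leave $s_3$ fixed. This is a diffeomorphism of $\R^3$, and $g(\cdot+\tau)-g$ is constant only for $\tau=0$. Let $\Delta X^*$ and $\Delta Y$ be centered normal with covariances $\mathrm{diag}(v,v,1)$ and $\mathrm{diag}(1-v,1-v,1)$. Conditioning on $X$ and on the third coordinate of $X^*$ shows that the law of $(X,Y)$ does not depend on $v\in(0,1)$.
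\end{example}

We have not classified the vector case. In particular, we do not know whether a continuous one-to-one $g$ is always determined up to translation when the characteristic functions have no zeros.

\section{Estimation}

Theorem \ref{thmain} asks nothing of a competing structure except monotonicity, and monotonicity is preserved under limits. A minimum distance estimator is therefore consistent without sieves or smoothness constraints.

\begin{definition}
Fix $B<\infty$. Let $\mathcal P$ be the set of structures $\theta=(g,\Delta X^*,\Delta Y)$ in which $g$ is monotone and both errors have mean zero and variance at most $B$. Put $F_\theta(y\mid x)=P(g(x+\Delta X^*)+\Delta Y\le y)$ and
\[
Q_n(\theta)=\sup_{x,y}\Bigl|\frac1n\sum_{i=1}^n1(X_i\le x)\bigl\{1(Y_i\le y)-F_\theta(y\mid X_i)\bigr\}\Bigr|.
\]
Let $\hat\theta_n\in\mathcal P$ be any structure with $Q_n(\hat\theta_n)\le\inf_{\mathcal P}Q_n+1/n$.
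\end{definition}

\begin{assumption}\label{aiid}
The pairs $(X_i,Y_i)$ are independent draws from a structure $\theta_0\in\mathcal P$ that satisfies Assumption \ref{acf} and whose regression function $g_0$ is not linear plus periodic.
\end{assumption}

\begin{theorem}\label{thcons}
Under Assumptions \ref{aind}, \ref{asup} and \ref{aiid}, with probability one, the estimated regression function converges to $g_0$ at every continuity point of $g_0$, and both estimated error laws converge weakly to the true ones.
\end{theorem}

We do not study rates of convergence or computation.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Proofs}

We write $U_j,V_j,W_j$ for $\Delta X_j^*,\Delta Y_j,\Delta Z_j$. To \emph{translate} a structure $(g,U,V)$ is to replace it by the equivalent structure $(g(\cdot-a)-b,\,U+a,\,V+b)$. We often use two facts: no probability law is a nontrivial translate of itself, and a factor that is nonzero on a dense set can be cancelled from an identity between continuous functions. Three lemmas are collected at the end.

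\begin{proof}[Proof of Theorem \ref{thmain}]
The function $p(s)=g_1(s)-\lambda s$ is invariant under $\T$, and
\[
g_1(x+U)+V=\lambda x+(\lambda U+V)+p(x+U).
\]
Hence (\ref{eqg}) and (\ref{eqerr}) imply equivalence. Conversely, equivalence gives
\begin{equation}\label{equiv}
g_1(x+U_1)+V_1\eqd g_2(x+U_2)+V_2
\end{equation}
for almost every $x$, and then for every $x$ by right-continuity. Changing the sign of $Y$ if necessary, we assume that $g_1$ is nondecreasing. Letting $x\to\pm\infty$ shows that
\begin{equation}\label{limits}
g_1(\pm\infty)+V_1\eqd g_2(\pm\infty)+V_2\qquad\text{in }[-\infty,\infty].
\end{equation}

\emph{Step 1: a finite limit.} Suppose that $g_1(-\infty)$ or $g_1(\infty)$ is finite. By (\ref{limits}), after translating the second structure we have $V_1\eqd V_2$ and $g_1(\pm\infty)=g_2(\pm\infty)$. In particular $g_2$ is nondecreasing. If $g_1$ is constant, then $g_2=g_1$, $\T=\R$ and $\lambda=0$, and we are done. Otherwise, cancel $\phi_{V_1}$ in (\ref{equiv}) to get $g_1(x+U_1)\eqd g_2(x+U_2)$. For $y$ strictly between the two limits, let $k_j(y)=\min\{s:g_j(s)\ge y\}$. Since
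\[
P(g_j(x+U_j)\ge y)=P(k_j(y)-U_j\le x),
\]
we have $U_1\eqd U_2+k_1(y)-k_2(y)$. So $k_1-k_2$ is a constant $a$, which gives $U_1\eqd U_2+a$ and $g_2=g_1(\cdot+a)$, as required.

From now on $g_1(\pm\infty)=\pm\infty$. By (\ref{limits}) the same holds for $g_2$, which is therefore nondecreasing.

\emph{Step 2: matched pairs.} Define $g_j^\dagger(t)=-\min\{s:g_j(s)\ge-t\}$. Then
\begin{equation}\label{galois}
g_j(s)+t\ge0\iff s+g_j^\dagger(t)\ge0,
\end{equation}
so $g_j^\dagger$ is nondecreasing and right-continuous. Taking $s=x+U_j$ and $t=y+V_j$ gives
\[
P\bigl(g_j^\dagger(y+V_j)+U_j\ge-x\bigr)=P\bigl(g_j(x+U_j)+V_j\ge-y\bigr).
\]
Hence (\ref{equiv}) implies
\begin{equation}\label{dual}
g_1^\dagger(y+V_1)+U_1\eqd g_2^\dagger(y+V_2)+U_2\qquad\text{for all }y.
\end{equation}

Recall that $(S_1,S_2)$ is matched if $S_1+U_2\eqd S_2+U_1$. For such a pair, Lemma \ref{lemtransfer} gives
\begin{equation}\label{transfer}
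g_1(x+S_1)+V_1\eqd g_2(x+S_2)+V_2\qquad\text{for all }x.
\end{equation}
At $x=0$, this says that $T_1=g_2(S_2)$ and $T_2=g_1(S_1)$ satisfy $T_1+V_2\eqd T_2+V_1$. We can therefore apply Lemma \ref{lemtransfer} to (\ref{dual}), and obtain $g_1^\dagger(y+T_1)+U_1\eqd g_2^\dagger(y+T_2)+U_2$. In other words, $(\varphi_y(S_1),\psi_y(S_2))$ is matched for every $y$, where
\[
\varphi_y(s)=g_2^\dagger\bigl(y+g_1(s)\bigr),\qquad\psi_y(s)=g_1^\dagger\bigl(y+g_2(s)\bigr).
\]
The pair $(U_1,U_2)$ is matched, and a common translation preserves matching. Let $\Phi$ be the semigroup generated under composition by the translations and the maps $\varphi_y$. Then $\varphi(U_1)$ is the first member of a matched pair for every $\varphi\in\Phi$.

Being a first member is preserved under convergence in law. Indeed, if $(S_1^n,S_2^n)$ is matched and $S_1^n$ converges in law, then so does $S_2^n+U_1$. Thus $(S_2^n)$ is tight, and any subsequential limit is a partner for the limit of $S_1^n$.

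\emph{Step 3: contraction.} Let
\[
\Sigma=\{\tau\in\R:\ g_1(s+\tau)+g_2(r-\tau)\ge g_1(s)+g_2(r)\text{ for all }s,r\}.
\]
This set contains $0$ and is closed under addition. It is also topologically closed: the inequality passes to a limit $\tau$ whenever $g_1$ is continuous at $s+\tau$ and $g_2$ at $r-\tau$, and then extends to all $s,r$ by right-continuity.

If $\Sigma$ has elements of both signs, it is a group. To see this, let $\tau,\sigma\in\Sigma$ have opposite signs. By Dirichlet's approximation theorem, $m\tau+n\sigma$ comes arbitrarily close to $0$ for integers $m,n\ge1$. So $-\tau$ is a limit of the elements $(m-1)\tau+n\sigma$ of $\Sigma$.

For $\ell>0$, put $\ell^*=\inf_{\varphi\in\Phi}\{\varphi(\ell)-\varphi(0)\}$. We claim that
\begin{equation}\label{contract}
\ell^*\in\Sigma\cap[0,\ell].
\end{equation}
Clearly $0\le\ell^*\le\ell$. Given $s$ and $\eta>0$, choose $\varphi\in\Phi$ with $\varphi(0)=s$ and $\varphi(\ell)\le s+\ell^*+\eta$. For every $y$,
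\[
\ell^*\le\varphi_y(\varphi(\ell))-\varphi_y(\varphi(0))\le\varphi_y(s+\ell^*+\eta)-\varphi_y(s).
\]
As $\varphi_y$ is right-continuous, $\varphi_y(s+\ell^*)\ge\varphi_y(s)+\ell^*$. By (\ref{galois}),
\begin{equation}\label{level}
r+\varphi_y(s)\ge0\iff g_1(s)+g_2(r)+y\ge0.
\end{equation}
Given $s$ and $r$, take $y=-g_1(s)-g_2(r)$. Then $r+\varphi_y(s)\ge0$, hence $(r-\ell^*)+\varphi_y(s+\ell^*)\ge0$, hence $g_1(s+\ell^*)+g_2(r-\ell^*)+y\ge0$. This proves (\ref{contract}).

\emph{Step 4: $\Sigma$ lies in a half-line.} Suppose that $\Sigma\subset(-\infty,0]$. By (\ref{contract}), $\ell^*=0$ for every $\ell$, so some $\varphi^{(n)}\in\Phi$ maps $[-n,n]$ into $[0,1/n]$. Then $\varphi^{(n)}(U_1)\to0$, and Step 2 provides a matched pair $(0,S)$. By (\ref{transfer}),
\begin{equation}\label{point}
V_1\eqd g_2(x+S)-g_1(x)+V_2\qquad\text{for all }x.
\end{equation}
In particular $|\phi_{V_2}|\ge|\phi_{V_1}|$, so $\phi_{V_2}$ can be cancelled, and
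\begin{equation}\label{star}
\text{the law of }g_2(x+S)-g_1(x)\text{ does not depend on }x.
\end{equation}
Let $Q$ be the right-continuous quantile function of $S$. That of $g_2(x+S)$ is $u\mapsto g_2(x+Q(u))$. So (\ref{star}) says that $g_2(x+Q(u))-g_1(x)$ is constant in $x$ for each $u\in(0,1)$. This proves (\ref{eqg}) and shows that $Q(u)-Q(u')\in\T$ for all $u,u'$.

If $\T=\{0\}$, then $S$ is a constant, say $-a$, and $g_2=g_1(\cdot+a)+b$. Matching gives $U_2+a\eqd U_1$, and (\ref{point}) gives $V_2+b\eqd V_1$. This is (\ref{eqerr}).

If instead $\Sigma\subset[0,\infty)$, use the maps $\psi_y$. This exchanges the indices and replaces $\Sigma$ by $-\Sigma$. We obtain a matched pair $(S,0)$, and $V_2\eqd g_1(x+S)-g_2(x)+V_1$. Cancelling $\phi_{V_1}$, we reach the same conclusions.

\emph{Step 5: $\Sigma$ is a nontrivial group.} For $\tau\in\Sigma$, the inequalities for $\tau$ and $-\tau$ give
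\begin{equation}\label{period}
g_1(s+\tau)-g_1(s)=g_2(r)-g_2(r-\tau)\qquad\text{for all }s,r.
\end{equation}
Thus $\Sigma\subset\T$, and this case does not occur when $\T=\{0\}$. If $\Sigma=\R$, taking $r=s+\tau$ shows that $g_1-g_2$ is constant, which is (\ref{eqg}).

Otherwise $\Sigma=\tau\Z$ with $\tau>0$, and $g_j(s)=\lambda s+p_j(s)$, where $\lambda>0$ and $p_j$ is bounded and $\tau$-periodic. Put $\omega=2\pi/\tau$ and
\[
c_{j,k}(t)=\frac1\tau\int_0^\tau e^{\ii tp_j(s)-\ii k\omega s}\,ds .
\]
These are entire functions of $t$, and $c_{j,0}(0)=1$. Take characteristic functions in (\ref{equiv}), divide by $e^{\ii t\lambda x}$ and compute Fourier coefficients in $x$. The result is
\begin{equation}\label{fourier}
c_{1,k}(t)\,\phi_{V_1}(t)\,\phi_{U_1}(\lambda t+k\omega)=c_{2,k}(t)\,\phi_{V_2}(t)\,\phi_{U_2}(\lambda t+k\omega).
\end{equation}
For $k=0$ the left side is nonzero on a dense open set, so the same is true of $\phi_{V_2}$.

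By (\ref{level}) and (\ref{period}), every element of $\Phi$ commutes with translation by $\tau$. By (\ref{contract}), $\ell^*=0$ for $\ell<\tau$. For large $n$, choose $\varphi^{(n)}\in\Phi$ mapping $[0,\tau-1/n]$ into $[0,1/n]$. Then $\varphi^{(n)}(U_1)\to N=\tau\lfloor U_1/\tau\rfloor$, so there is a matched pair $(N,S)$. Now (\ref{transfer}) reads
\[
\lambda N+V_1\eqd g_2(x+S)-g_1(x)+V_2.
\]
Cancelling $\phi_{V_2}$ gives (\ref{star}), and (\ref{eqg}) follows as in Step 4.

\emph{Step 6: the errors when $\T\ne\{0\}$.} We have proved (\ref{eqg}) in all cases, so we may translate the second structure to make $g_2=g_1$. If $\T=\R$, then (\ref{eqerr}) is (\ref{equiv}) at $x=0$. Otherwise let $\T=\tau\Z$ with $\tau>0$. Equation (\ref{fourier}) holds for this $\tau$, with $p_1=p_2=p$ and $c_{1,k}=c_{2,k}=c_k$. Therefore
\begin{equation}\label{joint}
\phi_{V_1}(t)\,\phi_{U_1}(\lambda t+k\omega)=\phi_{V_2}(t)\,\phi_{U_2}(\lambda t+k\omega)\qquad\text{for all }t
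\end{equation}
whenever $k\in K=\{k:c_k\not\equiv0\}$. The set $K$ contains $0$. It also generates $\Z$: if $K\subset m\Z$ with $m\ge2$, then every $e^{\ii tp}$, and hence $p$, would have period $\tau/m$.

Let $D$ be the set of $\xi$ such that $\phi_{U_1}(\xi+k\omega)\,\phi_{V_1}((\xi+k\omega)/\lambda)\ne0$ for all $k\in\Z$. It is invariant under $\omega\Z$, and dense by Baire's theorem. On $D$, the case $k=0$ of (\ref{joint}) gives
\[
\rho(\xi):=\frac{\phi_{U_2}(\xi)}{\phi_{U_1}(\xi)}=\frac{\phi_{V_1}(\xi/\lambda)}{\phi_{V_2}(\xi/\lambda)}.
\]
So (\ref{joint}) holds for a given $k$ exactly when $\rho(\cdot+k\omega)=\rho$ on $D$. These $k$ form a group, so (\ref{joint}) holds for all $k\in\Z$. Its two sides are the characteristic functions of $(\lambda U_j+V_j,\ U_j\bmod\tau)$, which proves (\ref{eqerr}).

Finally, if $\T=\{0\}$, then (\ref{eqerr}) and Assumption \ref{acen} force $a=b=0$.
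\end{proof}

\begin{proof}[Proof of Theorem \ref{thinst}]
Let the first structure be the true one, and let the second be equivalent to it. It suffices to show that $U_2$ is a translate of $U_1$ in law. Assumption \ref{acen} and Lemma \ref{lemknown}, applied to the vector $(Y,Z)$, then finish the proof. If $\T_{h_1}=\{0\}$, this follows from Theorem \ref{thmain} applied to $(X,Z)$, and independence of $V_j$ from $W_j$ is not used.

Let $\T=\T_{h_1}\neq\{0\}$. By Theorem \ref{thmain} we may translate the second structure so that $h_1(s)=h_2(s)=\lambda s+p(s)$ and (\ref{eqerr}) holds for the pairs $(U_j,W_j)$ with $a=b=0$. Here $\lambda\ne0$, because $h_1$ is monotone and not constant. It follows that $\rho=\phi_{U_2}/\phi_{U_1}$ is continuous and has no zeros, and that $\rho(\lambda r)=\phi_{W_1}(r)/\phi_{W_2}(r)$. If $\T=\tau\Z$, then $\rho$ also has period $\omega=2\pi/\tau$.

For $\zeta\in\R$ define operators on $L^\infty(\R)$ by
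\[
M_j^\zeta f(x)=E\bigl[e^{\ii\zeta U_j}f(x+U_j)\bigr],\qquad M_j=M_j^0.
\]
They are convolutions with finite measures, so they commute, and their sums and products are determined by their symbols. The symbol of $M_j^\zeta$ is $\xi\mapsto\phi_{U_j}(\xi+\zeta)$. By Lemma \ref{lemwiener}, $M_1$ is injective.

We claim that the relation $M_1f_1=M_2f_2$ is preserved when $f_1$ and $f_2$ are multiplied by the same bounded $\T$-invariant function. This is trivial if $\T=\R$. Let $\T=\tau\Z$ and $\zeta\in\omega\Z$. Periodicity of $\rho$ gives $M_1^\zeta M_2=M_1M_2^\zeta$, and so
\[
M_1(M_1^\zeta f_1-M_2^\zeta f_2)=(M_1^\zeta M_2-M_1M_2^\zeta)f_2=0.
\]
Thus $M_1^\zeta f_1=M_2^\zeta f_2$, which is the claim for the multiplier $e^{\ii\zeta s}$. The general case follows because Fej\'er means converge boundedly and almost everywhere.

Fix $t$ with $\phi_{V_1}(t)\ne0$, and put $f_j=\phi_{V_j}(t)e^{\ii t\cdot g_j}$. Equality of the conditional characteristic functions of $(Y,Z)$ says that
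\[
\rho(\lambda r)M_1(f_1e^{\ii rh_1})=M_2(f_2e^{\ii rh_1})\qquad\text{for all }r.
\]
Apply the claim with the multiplier $e^{-\ii rp}$ and put $\zeta=\lambda r$. We get $\rho(\zeta)M_1^\zeta f_1=M_2^\zeta f_2$ for all $\zeta\in\R$. Applying $M_2$ and using the case $\zeta=0$ gives
\[
\bigl(\rho(\zeta)M_2M_1^\zeta-M_2^\zeta M_1\bigr)f_1=0.
\]
The symbol of this operator is $\phi_{U_1}(\xi)\,\phi_{U_1}(\xi+\zeta)\,\{\rho(\xi)\rho(\zeta)-\rho(\xi+\zeta)\}$. By Lemma \ref{lemwiener}, the spectrum of $e^{\ii t\cdot g_1}$ lies in
\[
\Omega=\{\xi:\rho(\xi+\zeta)=\rho(\xi)\rho(\zeta)\text{ for all }\zeta\}.
\]
This is a closed subgroup of $\R$ that does not depend on $t$, and it contains $\omega$ if $\T=\tau\Z$.

Suppose that $\Omega\ne\R$. Then $\Omega\subset(2\pi/\sigma)\Z$ for some nonzero $\sigma\in\T$. By Lemma \ref{lemwiener}, $e^{\ii t\cdot g_1}$ has period $\sigma$ for every small $t$. So $g_1$ has period $\sigma$, contrary to hypothesis. Therefore $\Omega=\R$ and $\rho(\xi)=e^{\gamma\xi}$ for some complex $\gamma$. Since $\rho(-\xi)=\overline{\rho(\xi)}$, $\gamma$ is imaginary, and $U_2$ is a translate of $U_1$ in law.
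\end{proof}

\begin{proof}[Proof of Theorem \ref{thvec}]
By Assumption \ref{acen} and Lemma \ref{lemknown}, it again suffices to show that $U_2$ is a translate of $U_1$ in law. We may add a standard normal vector to both, since its characteristic function can be cancelled at the end. Then $U_j$ has a continuous density $f_j$, and (\ref{equiv}) holds for every $x$. With $L_j(x,t)=Ee^{\ii t\cdot g_j(x+U_j)}$ we have $\phi_{V_1}L_1=\phi_{V_2}L_2$, and so
\begin{equation}\label{swap}
L_1(x,t)L_2(x',t)=L_1(x',t)L_2(x,t)\qquad\text{whenever }\phi_{V_1}(t)\ne0.
\end{equation}

(a) Fix $t\in\R^{n_y}$. The functions $z\mapsto L_j(x,zt)$ are entire, of exponential type, and equal to $1$ at $0$. By (\ref{swap}) for small real $z$, the meromorphic function $\beta(z)=L_2(x,zt)/L_1(x,zt)$ does not depend on $x$. For each complex $z$, the function $e^{\ii zt\cdot g_j}$ is bounded and nonzero, so Lemma \ref{lemwiener} gives an $x$ with $L_j(x,zt)\ne0$. Taking $j=1$ shows that $\beta$ has no poles, and taking $j=2$ that it has no zeros. By Hadamard's factorization theorem, $\beta(z)=e^{\gamma z}$. Differentiating at $0$ gives $\gamma=\ii t\cdot b$, where $b=Eg_2(U_2)-Eg_1(U_1)$. After subtracting $b$ from $g_2$, we have $g_1(x+U_1)\eqd g_2(x+U_2)$ for all $x$.

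Integrating these laws over $x$ shows that $g_1$ and $g_2$ send Lebesgue measure to the same measure $\sigma$. One-to-one Borel maps send Borel sets to Borel sets [Kechris (1995), Section 15]. So $\sigma$ is $\sigma$-finite, it is carried by the intersection of the two ranges, and $g_j(x+U_j)$ has density $y\mapsto f_j(g_j^{-1}(y)-x)$ with respect to it. For $\sigma$-almost every $y$, these two densities agree for all rational $x$, and hence for all $x$. Any one such $y$ shows that $f_2$ is a translate of $f_1$.

(b) Here (\ref{swap}) holds for all $t$ by continuity. With $G(s,r)=g_1(s)+g_2(r)$, it says that
\[
G(x+U_1,x'+U_2)\eqd G(x'+U_1,x+U_2).
\]
Let $s_j$ be the lexicographic minimizer of $g_j$. The map $G$ is continuous and proper, and it takes the value $G(s_1,s_2)$ only at $(s_1,s_2)$. Thus the nonempty bounded open sets $O_n=\{|G-G(s_1,s_2)|<1/n\}$ shrink to that point. Multiply the identity
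\[
P\bigl((x+U_1,x'+U_2)\in O_n\bigr)=P\bigl((x'+U_1,x+U_2)\in O_n\bigr)
\]
by $e^{-\ii\xi\cdot x}$ and integrate over $x$ and $x'$. This gives
\[
\phi_{U_1}(\xi)\int_{O_n}e^{-\ii\xi\cdot s}\,ds\,dr=\phi_{U_2}(\xi)\int_{O_n}e^{-\ii\xi\cdot r}\,ds\,dr.
\]
Dividing by the volume of $O_n$ and letting $n\to\infty$ yields $U_1-s_1\eqd U_2-s_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thwild}]
The construction is lacunary, in the manner of a Riesz product. We sharpen two smooth measures into graphs in turn, each time using frequencies at which the other is almost unaffected.

\emph{Setting.} Let $\mathbb T=\R/\Z$ and $\mathbb M=\R^3/\Z(1,1,1)$. For $w\in\R^3$ put $v=(w_2-w_1,w_3-w_1)$. For each $k=1,2,3$, the coordinates $(w_k\bmod1,v)$ identify $\mathbb M$ with $\mathbb T\times\R^2$, with the same Lebesgue measure. A finite measure $F$ on $\mathbb M$ has the transform $\hat F(\xi)=\int e^{\ii\xi\cdot w}\,dF$, defined when $\xi_1+\xi_2+\xi_3\in2\pi\Z$. Call $F$ \emph{band-limited} if $\hat F$ has bounded support.

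Let $q_0$ be the probability density proportional to $\int_{u-1}^{u+1}(\sin r/r)^4\,dr$. It is even and comparable to $(1+|u|)^{-4}$, and its transform is supported in $[-4,4]$. Then $q=q_0(v_1)q_0(v_2)$ is a density on $\mathbb M$ whose transform is supported in $[-8,8]^3$, and
\begin{equation}\label{moderate}
q(v+u)\le C(1+|u|)^8q(v).
\end{equation}
If $F=O(q)$ is band-limited and $m$ is smooth, then the function with transform $m\hat F$ is the convolution of $F$ with a Schwartz function on $\R^3$. By (\ref{moderate}) it is also $O(q)$. In particular, $\nabla F=O(q)$.

Call a probability density $F$ on $\mathbb M$ \emph{admissible} if it is band-limited, $F/q$ is bounded away from $0$ and $\infty$, and each $w_k\bmod1$ is uniform under $F$. The last condition means that $\hat F$ vanishes on the coordinate axes except at $0$. A \emph{state} consists of admissible densities $F_1,F_2$ and smooth, even, positive functions $a_1,a_2,a_3$, equal to $1$ on $[-8,8]$, such that
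\begin{equation}\label{state}
\hat F_2(\xi)=a_1(\xi_1)a_2(\xi_2)a_3(\xi_3)\hat F_1(\xi).
\end{equation}
We start from $F_j=q\,\{1+2^{-j}\cos6\pi(w_1+w_2)\}$, with $a_2=a_3=1$ and with $a_1=1/2$ outside $[-10,10]$. This is a state, because $6\pi-8>10$. At $\xi^0=(6\pi,6\pi,0)$ we have $\hat F_j(\xi^0)=2^{-j-1}$.

\emph{One step.} Given a state, indices $j$ and $k$, and numbers $\varepsilon\in(0,1)$ and $R\ge6\pi$, we construct a new state with three properties:
\begin{enumerate}
\item[(i)] the transforms are unchanged on $[-R,R]^3$, and $a_1,a_2,a_3$ on $[-R,R]$;
\item[(ii)] the new densities $F_1',F_2'$ are as close to the old ones as we wish in the Prokhorov metric;
\item[(iii)] $\int\min\{1,|v-\gamma(w_k)|\}\,F_j'<2\varepsilon$ for some continuous $\gamma:\mathbb T\to\R^2$.
\end{enumerate}
Replacing $a_1,a_2,a_3$ by their reciprocals exchanges the two densities, so let $j=1$. Use the coordinates $(\theta,v)$ with $\theta=w_k\bmod1$. Each $F_1(\theta,\cdot)$ is a probability density. Choose a Borel map $\gamma_0:\mathbb T^2\to\R^2$ such that $\gamma_0(\theta,\vartheta)$ has this density when $\vartheta$ is uniform. Let $\Pi$ be the law of $(\theta,\vartheta,\gamma_0(\theta,\vartheta))$ for uniform $(\theta,\vartheta)$. By Lusin's theorem there is a continuous $\gamma_1$ with $\int\delta\,d\Pi<\varepsilon$, where $\delta=\min\{1,|v-\gamma_1(\theta,\vartheta)|\}$.

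Let $K$ be the product of Fej\'er kernels in $\theta$ and $\vartheta$ and a rescaled band-limited Schwartz probability density in $v$. If $K$ is concentrated enough, then
\[
\int\delta\,(K*\Pi)<\varepsilon\qquad\text{and}\qquad(1-\varepsilon)K*F_1\le(1-\varepsilon/2)F_1.
\]
The second inequality holds because $(K*F_1-F_1)/q\to0$ uniformly, by (\ref{moderate}) and $\nabla F_1=O(q)$. Put
\[
P=(1-\varepsilon)K*\Pi+\{F_1-(1-\varepsilon)K*F_1\}.
\]
The term in braces has mass $\varepsilon$ and is at least $\varepsilon F_1/2$. Also $P=O(q)$, since the Fej\'er kernel in $\vartheta$ is bounded. From the marginals of $\Pi$ and the choice of $K$,
\[
\int P\,dv=1,\qquad\int P\,d\vartheta=F_1,\qquad\int\delta P<2\varepsilon.
\]
Thus $P=F_1+\sum_{0<|l|\le L}e^{2\pi\ii l\vartheta}P_l(\theta,v)$, with each $P_l$ band-limited and $O(q)$. Enlarge $R$ so that $[-R,R]^3$ supports the transforms of $F_1$, $F_2$ and all the $P_l$.

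Set $F_1'(\theta,v)=P(\theta,N\theta,v)$ for an integer $N$, and $H=F_1'-F_1$. For large $N$, $\hat H$ is supported in $\{|\xi_k|\ge R+1\}$. Then $F_1'$ is admissible: $\theta$ is uniform because $\int P\,dv=1$, and the other two coordinates are uniform because $\hat H$ vanishes where $\xi_k=0$. For continuous $\Psi$ on $\mathbb T^2$, we have $\int\Psi(\theta,N\theta)\,d\theta\to\iint\Psi$. Hence $F_1'\to F_1$ weakly as $N\to\infty$, and (iii) holds for large $N$ with $\gamma(\theta)=\gamma_1(\theta,N\theta)$.

Fix such an $N$. Redefine $a_k$ outside $[-R,R]$, keeping it smooth, even and positive, so that it equals a constant $\eta>0$ for $|\xi_k|\ge R+1$. Define $F_2'$ by (\ref{state}). Then $F_2'=F_2+\eta H'$, where $H'$ has transform $\hat H(\xi)\prod_{m\ne k}a_m(\xi_m)$. The function $H'$ is real, is $O(q)$ and does not depend on $\eta$. For small $\eta$, $F_2'$ is therefore admissible and close to $F_2$. This completes the step.

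\emph{The limit.} Repeat the step, using each pair $(j,k)$ infinitely often, with $\varepsilon\to0$ and $R\uparrow\infty$. Each inequality (iii) defines a weakly open set. We can therefore make the changes in (ii) so small that the densities converge weakly to probability measures $\Gamma_1,\Gamma_2$ that satisfy all of these inequalities. By (i), the $a_k$ converge to smooth, even, positive functions, (\ref{state}) holds for $\Gamma_1$ and $\Gamma_2$, and $\hat\Gamma_j(\xi^0)=2^{-j-1}$.

Under $\Gamma_j$, each $w_k\bmod1$ is uniform. Moreover, $v$ is a limit in probability of functions of $w_k\bmod1$, so it is almost surely a Borel function of it. Consequently, under the periodic lift of $\Gamma_j$ to $\R^3$, each coordinate is distributed according to Lebesgue measure and determines the other two. The lift is thus the image of Lebesgue measure under a map $s\mapsto(s,g_j(s),h_j(s))$, where $g_j$ and $h_j$ are Borel and one-to-one off a null set. After adding an uncountable null set to that set, we can redefine them on it so that they are one-to-one everywhere, by the Borel isomorphism theorem [Kechris (1995), Section 15]. The function $g_j(s)-s$ has period $1$, and
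\[
\int_0^1e^{6\pi\ii(s+g_j(s))}\,ds=\hat\Gamma_j(\xi^0)=2^{-j-1}.
\]
Translating $g_j$ does not change the modulus of this integral, so $g_2$ is not a translate of $g_1$.

\emph{The errors.} Let $q_1=q_0*q_0$. It is comparable to $(1+|u|)^{-4}$, and $\hat q_1\ge0$ is supported in $[-8,8]$. Choose even, nonnegative functions $\chi_m\in C_c^\infty(\R\setminus\{0\})$, $m\ge1$, whose only common zero is $0$. Scale them so that the inverse transforms of $\chi_m$ and of each $a_k\chi_m$ are bounded in modulus by $2^{-m-1}q_1$. Define
\[
\hat f_{2,k}=\hat q_1+\sum_m\chi_m,\qquad\hat f_{1,k}=a_k\hat f_{2,k}=\hat q_1+\sum_ma_k\chi_m.
\]
Each $f_{j,k}$ is an even probability density between $q_1/2$ and $3q_1/2$, with a strictly positive transform. By (\ref{state}), the convolution of $\Gamma_j$ with $f_{j,1}\otimes f_{j,2}\otimes f_{j,3}$ is the same for $j=1,2$. Its density at $(x,y,z)$ is
\[
\int f_{j,1}(s-x)\,f_{j,2}\bigl(y-g_j(s)\bigr)\,f_{j,3}\bigl(z-h_j(s)\bigr)\,ds.
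\]
This is the density of $(Y,Z)$ given $X=x$ when $U_j,V_j,W_j$ have the densities $f_{j,1},f_{j,2},f_{j,3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcons}]
Let $H_\theta$ be the distribution function of $(X,Y)$ under $\theta$ and the true law of $X$. The function $u\mapsto1(u\le x)F_\theta(y\mid u)$ takes values in $[0,1]$, and its upper level sets are intervals. The Glivenko--Cantelli theorem for intervals and for quadrants therefore gives, almost surely,
\[
\sup_{\theta\in\mathcal P}\bigl|Q_n(\theta)-\|H_\theta-H_{\theta_0}\|_\infty\bigr|\to0.
\]
Fix a sample path on which this holds. Then $\|H_{\hat\theta_n}-H_{\theta_0}\|_\infty\to0$.

Write $\hat\theta_n=(\hat g_n,U_n,V_n)$. Every subsequence has a further subsequence along which $U_n$ and $V_n$ converge in law to mean-zero variables $U$ and $V$, by the variance bound. By Helly's theorem we may also assume that $\hat g_n$ converges to a monotone $g:\R\to[-\infty,\infty]$ at the continuity points of $g$. Realize the convergence of the errors almost surely, independently of each other and of $X$. Since $X+U$ has a density, it is almost surely a continuity point of $g$. Hence $\hat g_n(X+U_n)+V_n\to g(X+U)+V$ almost surely, and $(X,g(X+U)+V)$ has distribution function $H_{\theta_0}$. In particular $g$ is finite almost everywhere, and so everywhere. Theorem \ref{thmain} gives $(g,U,V)=\theta_0$. Every subsequential limit is thus $\theta_0$.
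\end{proof}

The first lemma is the substitution principle used in Step 2.

\begin{lemma}\label{lemtransfer}
Let $g_1,g_2$ be nondecreasing and right-continuous, let (\ref{equiv}) hold for all $x$, and let $\phi_{U_1}$ be nonzero on a dense set. If $S_1+U_2\eqd S_2+U_1$, then $g_1(x+S_1)+V_1\eqd g_2(x+S_2)+V_2$ for all $x$.
\end{lemma}

\begin{proof}
Let $f$ be bounded, continuous and nondecreasing, and put $m_j(s)=Ef(g_j(s)+V_j)$. Then $m_j$ is bounded, nondecreasing and right-continuous, and $Em_1(x+U_1)=Em_2(x+U_2)$ for all $x$. In particular $m_1(-\infty)=m_2(-\infty)$. Put $\hat m_j(\xi)=\int e^{-\ii\xi s}\,dm_j(s)$. For any $S$, the corresponding Fourier--Stieltjes transform of $x\mapsto Em_j(x+S)$ is $\hat m_j\phi_S$. Hence $\hat m_1\phi_{U_1}=\hat m_2\phi_{U_2}$, and
\[
\phi_{U_1}\hat m_1\phi_{S_1}=\hat m_2\phi_{U_2}\phi_{S_1}=\phi_{U_1}\hat m_2\phi_{S_2}.
\]
Cancel $\phi_{U_1}$. The right-continuous functions $x\mapsto Em_j(x+S_j)$ then have the same transform and the same limit at $-\infty$, so they coincide. Expectations of such functions $f$ determine a law.
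\end{proof}

The next lemma is a standard form of Wiener's theorem. The \emph{spectrum} of a bounded function is the support of its distributional Fourier transform, normalized so that $e^{\ii\xi\cdot s}$ has spectrum $\{\xi\}$.

\begin{lemma}\label{lemwiener}
Let $f\in L^\infty(\R^d)$, and let $\mu$ be a finite complex measure with $\int f(x+u)\,\mu(du)=0$ for almost every $x$. Then the symbol $\xi\mapsto\int e^{\ii\xi\cdot u}\mu(du)$ vanishes on the spectrum of $f$. In particular, $f=0$ if the symbol has no zeros. Moreover, a bounded function on $\R$ with spectrum in $(2\pi/\sigma)\Z$ has period $\sigma$.
\end{lemma}

\begin{proof}
For $\mu$ with a density, the first statement is Theorem 9.3 of Rudin (1991). In general, convolve $\mu$ with a normal density. For the last statement, convolve the function with a band-limited Schwartz approximate identity. The result is bounded and has finite spectrum in $(2\pi/\sigma)\Z$, so it is a trigonometric polynomial of period $\sigma$. Now pass to the limit.
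\end{proof}

\begin{lemma}\label{lemknown}
Let two structures for (\ref{model}), in any dimensions, be equivalent under Assumptions \ref{aind} and \ref{asup}. If $U_1\eqd U_2$ and $\phi_{U_1}$ has no zeros, then $g_2=g_1+b$ almost everywhere and $V_1\eqd V_2+b$, for some constant $b$.
\end{lemma}

\begin{proof}
For each $t$, Lemma \ref{lemwiener} gives $\phi_{V_1}(t)e^{\ii t\cdot g_1(s)}=\phi_{V_2}(t)e^{\ii t\cdot g_2(s)}$ for almost every $s$. For almost every $s$, this holds for all rational $t$, and hence for all $t$. So $V_1\eqd V_2+g_2(s)-g_1(s)$, which forces $g_2(s)-g_1(s)$ to be constant.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Berkson, J. (1950). Are there two regressions? \emph{J. Amer. Statist. Assoc.} \textbf{45} 164--180.
\item Blundell, R., Horowitz, J. and Parey, M. (2022). Estimation of a heterogeneous demand function with Berkson errors. \emph{Rev. Econom. Statist.} \textbf{104} 877--889.
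\item Carroll, R. J., Ruppert, D., Stefanski, L. A. and Crainiceanu, C. M. (2006). \emph{Measurement Error in Nonlinear Models}, 2nd ed. Chapman \& Hall/CRC, Boca Raton, FL.
\item Delaigle, A., Hall, P. and Qiu, P. (2006). Nonparametric methods for solving the Berkson errors-in-variables problem. \emph{J. R. Stat. Soc. Ser. B} \textbf{68} 201--220.
\item Evdokimov, K. and White, H. (2012). Some extensions of a lemma of Kotlarski. \emph{Econometric Theory} \textbf{28} 925--932.
\item Gassiat, \'E., Le Corff, S. and Leh\'ericy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.} \textbf{50} 303--323.
\item Horowitz, J. L. (1996). Semiparametric estimation of a regression model with an unknown transformation of the dependent variable. \emph{Econometrica} \textbf{64} 103--137.
\item Hu, Y. and Schennach, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica} \textbf{76} 195--216.
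\item Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer, New York.
\item Proksch, K., Bissantz, N. and Holzmann, H. (2020). Simultaneous inference for Berkson errors-in-variables regression under fixed design. arXiv:2009.00936.
\item Rudin, W. (1991). \emph{Functional Analysis}, 2nd ed. McGraw-Hill, New York.
\item Schennach, S. M. (2013). Regressions with Berkson errors in covariates---A nonparametric approach. \emph{Ann. Statist.} \textbf{41} 1642--1668.
\item Schennach, S. M. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{J. Amer. Statist. Assoc.} \textbf{108} 177--186.
\item Wang, L. (2004). Estimation of nonlinear models with Berkson measurement errors. \emph{Ann. Statist.} \textbf{32} 2559--2579.
\end{list}

\end{document}
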